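# What Exchange after a Lottery Reveals: Testing the Core without Restricting Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing revealed preference tests of a single Shapley–Scarf housing market assume that individuals who look alike have identical preferences. We assume instead that the initial assignment is a lottery, and leave preferences free. We characterize the large-market implications of the strict core and give a test that is valid at every market size. Trading-cycle lengths are consistent with the strict core exactly when they follow a mixture of birthday distributions. Flows between classes of objects are consistent with it exactly when they form a completely positive matrix. Pareto efficiency and individual rationality have no large-market implications at all. When objects come in identical copies, the weak core is characterized by explicit inequalities, and the data yield an essentially unimprovable lower confidence bound on instability.

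## 1. Introduction

This paper determines what can be refuted about an exchange of indivisible objects when the analyst sees one market, once, and assumes nothing about how its participants rank the objects.

An authority hands out dwellings, rooms or posts, and the recipients trade. The authority would like to know whether trade has worked. Tai (2022) and Salman, Lombardi, Ciardiello and Saulle (2025) provide tests, the first for the strict core and the second for efficiency and for the weak core. Both require individuals with the same recorded characteristics to have the same ranking. Otherwise everyone might have ended up with his favorite object, and no reallocation could be contradicted. The cost is that a rejection may show only that two similar households have different tastes.

The favorite-object argument chooses preferences after seeing the initial assignment. If that assignment is a lottery, preferences were fixed before the draw. A reallocation can then be possible under some profile and yet overwhelmingly unlikely under every profile. We therefore ask:

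> *If endowments are drawn at random and preferences are arbitrary, which patterns of trade can the strict core, efficiency, or the weak core produce?*

We answer with three characterizations.

**The strict core.** Our main result allows all objects to be distinct and all individuals to differ. Follow a trading cycle from a random individual, recording the observable characteristics of people and objects along the way. Theorem 1 says that, in a large market, this record is consistent with the strict core if and only if it can be generated by picking an urn at random and sampling from it until a label repeats. Violations have exponentially small probability, uniformly over profiles.

Two special cases take a simple form. Cycle lengths must follow a mixture of birthday distributions (Corollary 1). In particular, if all trades are bilateral, at most half the population moves. Flows between classes of objects must form a completely positive matrix (Corollary 2). Each condition is also sufficient for the data it concerns.

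**Efficiency and individual rationality.** In the same setting, every pattern compatible with the lottery is produced by efficient and individually rational exchange under some preferences (Theorem 2). Flows alone cannot refute the weak core either (Proposition 1).

**The weak core.** When objects come in identical copies, as in Salman et al., flows do test the weak core, and a lottery within each type suffices. Theorem 3 gives necessary and sufficient inequalities that allow any distribution of preferences within a type. They can fail however small the volume of trade. Theorem 4 bounds from below the number of individuals who must be removed to restore stability. For every data set, this bound is best possible up to a term of order $\sqrt n$.

**Organization of the paper.** Section 2 discusses earlier work and Section 3 gives the model. Sections 4–6 contain the three characterizations, and Section 7 concludes. The longer proofs are in Appendices A–C.

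## 2. Related Literature

**Revealed preference in matching markets.** Content has come either from observing several matchings of the same agents (Echenique, 2008) or from identical preferences within types (Echenique, Lee, Shum and Yenmez, 2013; Tai, 2022; Salman et al., 2025). We take our question from Salman et al. and use neither source of content. Kahneman, Knetsch and Thaler (1990) already used random endowments to predict the volume of trade, in an experiment with one good and money.

**Random endowments.** Knuth (1996) and Abdulkadiroğlu and Sönmez (1998) show that the core from random endowments has the same distribution as random serial dictatorship. The count behind this fact also appears in Dorpalen-Barry, Kim and Reiner (2019, Theorem 1.1), and Dodda and Shakya (2026) describe the endowments that lead to a given allocation. Our Lemma 1 refines the equivalence so that it tracks who trades with whom. Frieze and Pittel (1995) and Che and Tercieux (2026) analyze top trading cycles under independent uniform preferences. Theorem 1 covers all profiles.

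**Instruments and unobserved choice sets.** In Section 6 the endowment acts as an instrument. The inequalities there are relatives of those of Pearl (1995) and of Bai, Huang and Tabord-Meehan (2024), who study different restrictions on behavior. Barseghyan, Coughlin, Molinari and Teitelbaum (2021) treat unobserved choice sets. We borrow the use of Hall's theorem for sharpness from Galichon and Henry (2011), and the use of flows to construct random preferences from Fiorini (2004).

## 3. The Framework

A *market* has a set $I$ of $n$ individuals, a set $H$ of $n$ objects, and a profile $\succ$ of linear orders over $H$. The analyst sees a *type* $\tau(i)\in T$ for each individual and a *class* $\gamma(h)\in K$ for each object. The sets $T$ and $K$ are finite and fixed. Until Section 6, types and classes need not bear any relation to preferences.

An allocation is a bijection from $I$ to $H$. The endowment $\omega$ is a uniformly random allocation. The analyst observes $\omega$ and the final allocation $x$, but not $\succ$. We call the observed data an *instance*.

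An allocation is *PI* if it is Pareto efficient and gives everyone an object at least as good as his endowment. It is in the *weak core* if no coalition can make all its members better off by redistributing their endowments. It is in the *strict core* if no coalition can in this way make one member better off and none worse off. The strict core consists of a single allocation, obtained by top trading cycles with the cycles removed in any order (Shapley and Scarf, 1974; Roth and Postlewaite, 1977).

The *successor* of $i$ is $s(i)=\omega^{-1}(x(i))$, the individual whose endowment $i$ receives. The cycles of $s$ are the *trading cycles*, and its fixed points are the *stayers*. The *mark* of $i$ is $(\tau(i),\gamma(x(i)))$. A *word* is a nonempty finite sequence of marks.

**Definition 1 (Trading statistic).** A *segment* is a sequence $i,s(i),\dots,s^{\ell-1}(i)$ of distinct individuals. The *trading statistic* of an instance assigns to each word $w$ the number
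$$f(w)=\frac1n\,\#\{\text{segments whose marks spell }w\}.$$

We give statistics the topology of coordinatewise convergence. A statistic determines the distribution $\lambda$ of types, the distribution $\kappa$ of classes, and the share of individuals in cycles of length at least $\ell$:
$$A_\ell=\sum_{|w|=\ell}f(w).$$
It also determines the *flow table* $Q(t,a,b)$, the share of individuals who have type $t$, start in class $a$ and end in class $b$. Counting movers and stayers separately gives
$$Q(t,a,b)=\sum_{t'}f\big((t',a),(t,b)\big)+\mathbf 1_{a=b}\Big[f\big((t,b)\big)-\sum_{t',a'}f\big((t',a'),(t,b)\big)\Big].\tag{1}$$

**Definition 2 (Rationalizability).** A vector $f$ is *SC-rationalizable* if there are markets of sizes $n=1,2,\dots$ whose strict core trading statistics converge in probability to $f$. It is *PI-rationalizable* if the same holds for some, possibly random, selection of PI allocations.

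In both cases the profile is chosen before the lottery. By a diagonal argument, both sets of rationalizable vectors are closed.

**Example 1.** Ten individuals receive ten rooms by lottery and then make five bilateral swaps. This is the strict core if each ranks his new room first. Yet Section 4.1 shows that, under *every* profile, the strict core consists of five swaps with probability at most $1/32$.

## 4. SC-rationalizability

### 4.1 Segments and windows

In a *serial dictatorship*, individuals are ordered and each in turn takes his favorite available object. A *window* is a sequence of consecutive individuals in this order. It is *conflict-free* if its members have pairwise distinct favorites among the objects available when the window begins.

**Lemma 1.** *Fix a profile, an allocation $x$, and a collection $\mathcal P$ of pairwise disjoint sequences of distinct individuals. The following numbers are equal:*

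- *the number of endowments at which $x$ is the strict core and every member of $\mathcal P$ is a segment;*
- *the number of orders at which serial dictatorship yields $x$ and every member of $\mathcal P$ is a conflict-free window.*

*Proof.* See Appendix A.1. ∎

For empty $\mathcal P$ this is the equivalence theorem cited in Section 2. To verify Example 1, sum over all $x$ and all collections of five disjoint ordered pairs. An endowment leading to five swaps is counted $2^5$ times, while an order is counted at most once. There are as many endowments as orders, so the probability is at most $2^{-5}$.

### 4.2 The characterization

**Definition 3 (Urn).** An *urn* is a probability distribution $p$ on $T\times V$, where $V$ is a finite set of *labels* and each label $v$ has a class $\gamma(v)$. For independent draws $(t_1,v_1),\dots,(t_\ell,v_\ell)$ from $p$ and a word $w$ of length $\ell$, let
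$$g_p(w)=\Pr\big[v_1,\dots,v_\ell\text{ are distinct and }(t_u,\gamma(v_u))=w_u\text{ for all }u\big].$$

Let $\mathcal C(\lambda)$ be the closed convex hull of the vectors $g_p$ over all urns with type marginal $\lambda$. For a finitely supported function $\varphi$ on words, write
$$\langle\varphi,f\rangle=\sum_w\varphi(w)f(w),\qquad \sigma_\lambda(\varphi)=\max_{g\in\mathcal C(\lambda)}\langle\varphi,g\rangle .$$

**Theorem 1.**

*(i) Take any market with $n$ individuals and type distribution $\lambda$, and let $\hat f$ be its strict core trading statistic. If $|\varphi|\le1$ and $\varphi$ vanishes on words longer than $L$, then for every $\varepsilon>0$,*
$$\Pr\big[\langle\varphi,\hat f\rangle\ge\sigma_\lambda(\varphi)+\varepsilon\big]\le\exp\Big(|T|+L^2-\frac{n\varepsilon^2}{100L^4}\Big).$$

*(ii) A vector $f$ with type distribution $\lambda$ is SC-rationalizable if and only if $f\in\mathcal C(\lambda)$.*

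*Proof.* See Appendix A. ∎

**Sketch of proof.** Top trading cycles is difficult to follow directly, because surviving a round is informative about an individual's preferences. Lemma 1 moves the problem to random serial dictatorship, where the next few individuals are always a uniform sample of those remaining. Their types and current favorites are draws from an urn. A generating function for disjoint segments carries the resulting exponential bound back to the core.

For sufficiency, we build one tier of objects for each urn in a mixture and one queue of objects for each label.

### 4.3 Cycle lengths and flows

**Corollary 1.** *A sequence $(A_\ell)$ arises from an SC-rationalizable statistic if and only if*
$$A_\ell=\sum_{k\in\{1,2,\dots,\infty\}}\pi_k\prod_{u=1}^{\ell-1}\Big(1-\frac uk\Big)\qquad\text{for all }\ell\ge1\tag{2}$$
*for some probability distribution $\pi$. This distribution is unique.*

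The product is the probability that $\ell$ people have distinct birthdays in a year of $k$ days.

*Proof.* The sequences (2) form a compact convex set. It is the closed convex hull of the sequences generated by urns with uniform labels, so Theorem 1 gives sufficiency.

For necessity, an urn with label probabilities $(p_v)$ has $A_\ell=\ell!\,e_\ell(p)$, where $e_\ell$ is the elementary symmetric polynomial. By separation, it suffices to show that any finite linear combination of the $e_\ell$ has a maximizer on the simplex that is uniform on its support.

We use an argument of Bollobás (1976). Take a maximizer with smallest support, and two positive coordinates $p_v,p_{v'}$. Holding their sum and all other coordinates fixed, the objective is $c+dp_vp_{v'}$. If $d\le0$, merging the two coordinates gives a maximizer with smaller support. Hence $d>0$, which forces $p_v=p_{v'}$.

Finally, the products in (2) are polynomials in $1/k$ of every degree. They determine all moments of $1/k\in[0,1]$, and hence $\pi$. ∎

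If no cycle is longer than $k$, then $\pi$ is supported on $\{1,\dots,k\}$. The share of stayers, $\sum_j\pi_j/j$, is then at least $1/k$.

For $k=3$, let $y_\ell$ be the share of individuals in cycles of length exactly $\ell$. Solving (2) shows that these shares are consistent with the strict core exactly when
$$y_2\ge2y_3\qquad\text{and}\qquad y_1+\tfrac12y_3\ge y_2 .$$
The first inequality can fail at any positive volume of trade.

A matrix is *completely positive* if it is a sum of matrices $zz^{\top}$ with $z\ge0$.

**Corollary 2.** *A flow table with type distribution $\lambda$ arises from an SC-rationalizable statistic if and only if it is a mixture of tables $p(a)\,p(t,b)$. Here $p$ ranges over distributions on $T\times K$ with type marginal $\lambda$, and $p(a)$ is the class marginal.*

*In particular, a class-by-class flow matrix is consistent with the strict core if and only if it is completely positive.*

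*Proof.* Evaluate (1) at $g_p$. Both terms concern the event that a first draw has class $a$ and a second has mark $(t,b)$. The first term covers distinct labels and the second equal labels, so their sum is $p(a)p(t,b)$. Every distribution on $T\times K$ comes from an urn with $V=K$, and the convex hull of these tables is compact. Apply Theorem 1, and sum over $t$ for the last statement. ∎

Thus the flow from one class to another must equal the reverse flow, and the flow matrix must be positive semidefinite. This holds for any classification fixed before the draw, whether or not individuals care about it.

## 5. PI-rationalizability

Call $f$ *feasible* if it is a limit of trading statistics of finite instances and satisfies
$$\sum_bQ(t,a,b)=\lambda(t)\kappa(a)\qquad\text{for all }t,a.$$
This equation says that type and endowment class are independent. The lottery guarantees it in the limit, whatever happens afterward.

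**Theorem 2.** *A vector $f$ is PI-rationalizable if and only if it is feasible.*

*Proof.* See Appendix B.1. ∎

**Sketch of proof.** Each individual likes some objects in every class and ranks the objects he likes by a common order. An allocation that gives everyone a liked object is efficient. Such allocations are flexible enough to reproduce any trading cycles, and the few individuals left over can be accommodated without changing the limit.

**Proposition 1.** *The flow table of any feasible $f$ is the limit in probability, along some sequence of markets, of the flow tables of allocations that are both Pareto efficient and in the weak core.*

*Proof.* See Appendix B.2. ∎

A test of the weak core from flows therefore needs more structure. The next section shows that identical copies supply it.

## 6. WC-rationalizability

### 6.1 The characterization

We now treat objects of the same class as identical. Each individual has an arbitrary linear order over the $m=|K|$ classes.

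The lottery may be stratified. The *cell* $(t,j)$ consists of the individuals of type $t$ endowed with class $j$. Its size $n_{tj}$ is fixed, and endowments are shuffled uniformly within each type. Let $E_t=\{j:n_{tj}>0\}$, and let $F_t(j,k)$ be the share of cell $(t,j)$ that ends in class $k$.

In a large market, the lottery nearly equalizes the distribution of preferences across the cells of a type. We first impose this property exactly, and treat sampling error in Section 6.2.

**Definition 4.** A profile is *balanced* if, for each type, all its nonempty cells have the same distribution of rankings. An instance is *WC-rationalizable* if some replica of it has a balanced profile at which the allocation is in the weak core.

A replica repeats every individual, object and trade the same number of times. Identical preferences within types are the special case in which each distribution is a point mass.

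Given a numbering $1,\dots,m$ of the classes, put
$$M_t(l,k)=\max\{F_t(e,k):e\in E_t,\ e\le l\},\qquad \max\emptyset=0 .$$

**Condition 1.** The classes can be numbered so that, for every $t$, every $j\in E_t$ and every $l<j$,
$$\sum_{k\ge j}\big(M_t(l,k)-F_t(j,k)\big)^+\le\sum_{k<l}F_t(j,k).\tag{3}$$

**Theorem 3.** *An instance is WC-rationalizable if and only if it satisfies Condition 1.*

*Proof.* See Appendix C. ∎

**Sketch of proof.** An allocation is in the weak core exactly when, for some numbering, each owner of class $j$ gets something at least as good as every class $k\ge j$. An owner of $e\le l$ who ends in $k\ge j$ thus reveals that $k$ is his favorite among $l,\dots,m$. By balance, at least a share $M_t(l,k)$ of the owners of $j$ agree. Each must receive $k$ or a class numbered below $l$, which gives (3). For the converse, a network flow produces one distribution of rankings that serves all cells of a type at once.

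**Example 2.** There is one type, and four equally large estates lie on a ring. From each estate a share $\varepsilon\in(0,1/3]$ moves to each adjacent estate, and nobody moves to the opposite one.

Under any numbering, let $j<k$ be the neighbors of estate 1. Inequality (3) with $l=1$ requires $\varepsilon=F(1,k)\le F(j,k)=0$. The weak core is rejected for every such $\varepsilon$. If the estates lie on a line instead, numbering them along it satisfies (3).

### 6.2 How unstable is the market?

Let $\beta$ be the smallest number of individuals whose removal leaves no coalition that can make all its members better off. The weak core is the case $\beta=0$. If $\beta>0$, some blocking coalition has at least $\beta$ members: take the union of a maximal family of disjoint blocking coalitions.

Let $\mathcal G$ be the set of arrays $(G(l,k))_{l\le k}$ such that $G(l,\cdot)$ is a probability distribution on $\{l,\dots,m\}$ and $G(l,k)\le G(l+1,k)$ for $l<k$. Define
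$$u_j(G,F)=\max_{1\le l\le j}\Big[\sum_{k\ge j}\big(G(l,k)-F(j,k)\big)^+-\sum_{k<l}F(j,k)\Big]\ge0 .$$
For the table $N$ of counts by type, initial class and final class, let
$$\underline\beta(N)=\min_{\text{numberings}}\ \sum_t\ \min_{G\in\mathcal G}\ \sum_{j\in E_t}n_{tj}\,u_j(G,F_t).$$
Each inner minimum is a linear program of size polynomial in $m$, although there are $m!$ rankings. With $C$ nonempty cells and $\alpha\in(0,1/2)$, put
$$\Lambda=\ln(2\cdot3^mC/\alpha),\qquad c_\alpha=\sqrt{nC\Lambda/2}.$$

**Theorem 4.**

*(i) For every profile, with probability at least $1-\alpha$, every allocation satisfies $\beta\ge\underline\beta(N)-c_\alpha$, where $N$ is its table.*

*(ii) For every table $N$ of an instance with the given cell sizes, there is a profile under which, with probability at least $1-\alpha$, some allocation has table exactly $N$ and satisfies $\beta\le\underline\beta(N)+c_\alpha$.*

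*(iii) $\underline\beta(N)=0$ if and only if Condition 1 holds.*

*Proof.* See Appendix C. ∎

By (i), rejecting the weak core when $\underline\beta(N)>c_\alpha$ is a test of level $\alpha$, however the market selects its allocation. By (ii), no lower confidence bound for $\beta$ that depends only on $N$, and is valid for all profiles and selections, can ever exceed $\underline\beta(N)+c_\alpha$.

Part (i) also holds without a lottery if rankings are drawn independently within each type from a common distribution, independently of endowments. To see this, condition on the multiset of rankings in each type.

## 7. Conclusion

A random initial assignment makes a single reallocation informative even when no two individuals share a ranking. The strict core produces exactly the mixtures of urn statistics, while efficiency and individual rationality can produce anything feasible. With identical copies, the weak core is characterized by (3).

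Theorems 1(ii) and 2 concern limiting frequencies of finite segments, so finer features of the data may carry further information. The finite-sample constants are conservative. We leave open the analogue of Theorem 1 for stratified lotteries, and the full set of trading statistics that the weak core can produce when all objects are distinct.

## Appendix A. Proofs of Lemma 1 and Theorem 1

We use Hoeffding's (1963) bounds, which hold with or without replacement. If $X$ is the frequency of an attribute in a uniform sample of size $r$, then
$$\mathbb Ee^{\theta(X-\mathbb EX)}\le e^{\theta^2/(8r)},\qquad \Pr[|X-\mathbb EX|>d]\le2e^{-2rd^2}.$$

### A.1 Proof of Lemma 1

Let $D$ be a digraph on a finite set $X$, with loops allowed. Call an order of $X$ *compatible* if every arc points to a strictly earlier vertex. Call a permutation of $X$ *compatible* if its cycles can be ordered so that every arc points to a strictly earlier cycle.

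*Step 1: there are as many compatible permutations as compatible orders.* This is the known count mentioned in Section 2; we include a proof.

Let $c(Y)$ count the compatible permutations of the subgraph on $Y$, with $c(\emptyset)=1$. Let $X\ne\emptyset$, and let $Z$ be its set of vertices without outgoing arcs. Every compatible permutation has a cycle inside $Z$, namely its first. Hence the sum of $(-1)^{|\mathcal S|}$, over compatible permutations and subfamilies $\mathcal S$ of their cycles inside $Z$, is zero.

Group the terms by the union $U$ of $\mathcal S$. Any permutation of $U\subseteq Z$ can be combined with any compatible permutation of $X\setminus U$, and all terms arise in this way. Thus
$$0=\sum_{U\subseteq Z}c(X\setminus U)\sum_{\rho\text{ permutation of }U}(-1)^{\#\text{cycles}(\rho)} .$$
The inner sum is $1$ for $U=\emptyset$, is $-1$ for singletons, and is zero otherwise. So $c(X)=\sum_{z\in Z}c(X\setminus\{z\})$. Compatible orders satisfy the same recursion, by choosing their first vertex.

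*Step 2: the envy digraph.* Let $D_x$ have an arc $i\to j$ when $x(j)\succ_ix(i)$. Serial dictatorship yields $x$ exactly when its order is compatible with $D_x$.

For fixed $x$, the map $\omega\mapsto s$ is a bijection from endowments to permutations of $I$. A trading cycle holds the same objects before and after trade. So $s$ is compatible exactly when its cycles can be removed successively, with each member receiving his favorite remaining endowment. This says that $x$ is the strict core at $\omega$.

In an order yielding $x$, a window is conflict-free exactly when it contains no arc of $D_x$. Indeed, if the initial favorites are distinct, each member receives his own and envies no other member. If two members share a favorite, someone in the window takes it, and one of the two envies that person.

*Step 3: contraction.* Add singletons to $\mathcal P$ so that it covers $I$. Contract each sequence to one vertex, turning internal arcs into loops.

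Permutations having every sequence as a segment correspond bijectively to permutations of the contracted set: send a sequence to the one that begins with the successor of its last member. Orders having every sequence as a window correspond bijectively to orders of the contracted set.

If there is a loop, both numbers in the lemma are zero by Step 2. Otherwise both correspondences preserve compatibility in both directions. Step 1, applied to the contracted digraph, finishes the proof. ∎

### A.2 Transferring exponential moments

The next estimate is a standard induction for hard-core partition functions; see Scott and Sokal (2005).

**Lemma 2.** *Let $\mathcal A$ be a finite family of nonempty sequences, each sharing an element with at most $\Delta$ members of $\mathcal A$, itself included. Give each $P\in\mathcal A$ a real weight $z_P$ with $|z_P|\le\eta\le1/(4\Delta)$. Let $Z(\mathcal A)$ be the sum of $\prod_{P\in\mathcal P}z_P$ over all pairwise disjoint subfamilies $\mathcal P$. Then $Z(\mathcal A)>0$ and*
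$$\Big|\ln Z(\mathcal A)-\sum_Pz_P\Big|\le8\Delta\eta^2|\mathcal A| .$$

*Proof.* We show by induction on size that adding a member $P$ to a subfamily $\mathcal B$ multiplies $Z$ by a factor in $[1-2\eta,1+2\eta]$. The factor is
$$1+z_P\,Z(\mathcal B')/Z(\mathcal B),$$
where $\mathcal B'$ omits the members meeting $P$. By induction,
$$(1+2\eta)^{-\Delta}\le Z(\mathcal B')/Z(\mathcal B)\le(1-2\eta)^{-\Delta}.$$
This ratio is therefore within $4\Delta\eta\le1$ of $1$, which completes the induction.

Since $|\ln(1+y)-y|\le y^2$ for $|y|\le1/2$, the logarithm of the factor is within $4\Delta\eta^2+4\eta^2$ of $z_P$. Now add the members one at a time, starting from $Z(\emptyset)=1$. ∎

Let $Y=n\langle\varphi,\hat f\rangle$. Let $Y'$ be the sum of $\varphi$ over the words of the conflict-free windows in a uniformly random serial dictatorship.

Give each segment, and each conflict-free window, of length at most $L$ the weight $\eta\varphi(w)$, where $w$ is its word. The word of a given sequence depends only on $x$. So Lemma 1 implies that the two resulting sums $Z$ have the same expectation.

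Each family has at most $nL$ members. Each individual lies in at most $L^2$ of them, so we may take $\Delta=L^3$. Applying Lemma 2 to both families gives
$$\mathbb Ee^{\eta Y}\le e^{16L^4\eta^2n}\,\mathbb Ee^{\eta Y'}\qquad\text{for }0\le\eta\le1/(4L^3).\tag{4}$$

### A.3 Proof of Theorem 1(i)

*Step 1: changing the type distribution.* Let $d$ be the total variation distance between $\lambda$ and $\lambda'$. By changing the type with probability $d$ and keeping the label, we can turn an urn with one marginal into an urn with the other. This changes the length-$\ell$ part of $\langle\varphi,g_p\rangle$ by at most $2\ell d$. Hence
$$|\sigma_\lambda(\varphi)-\sigma_{\lambda'}(\varphi)|\le2L^2d.\tag{5}$$

*Step 2: conditional means.* Write $Y'=\sum_uY_u$, where $Y_u$ collects the windows starting at position $u$. Then $|Y_u|\le L$. Let $\bar Y_u$ be its expectation given the first $u-1$ individuals, and put $r=n-u+1$.

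Let $p_u$ be the urn that reports the type and favorite available object of a uniformly chosen remaining individual. Sampling $\ell\le r$ individuals with and without replacement differs in total variation by at most $\ell^2/(2r)$. For $\ell>r$, both the window term and the urn term vanish. Therefore
$$|\bar Y_u-\langle\varphi,g_{p_u}\rangle|\le L^3/r.$$

Let $d_r$ be the total variation distance between $\lambda$ and the type distribution of the last $r$ individuals. Put $W=\sum_u(Y_u-\bar Y_u)$ and $B=\sum_rd_r$. By (5) and $\sum_{r\le n}1/r\le2\sqrt n$,
$$Y'-n\sigma_\lambda(\varphi)\le W+2L^2B+2L^3\sqrt n.\tag{6}$$

*Step 3: fluctuations.* The variable $Y_u$ is determined by the first $u+L-1$ individuals. Grouping positions modulo $L$ therefore splits $W$ into $L$ martingales, each with at most $n$ increments bounded by $2L$. Convexity and the Azuma–Hoeffding moment bound give
$$\mathbb Ee^{\theta W}\le e^{2L^4\theta^2n}.$$

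The distance $d_r$ is the maximum of $2^{|T|}$ centered sample frequencies. So $\mathbb Ee^{\theta\sqrt r\,d_r}\le2^{|T|}e^{\theta^2/8}$ for $\theta\ge0$. Put $S=\sum_{r\le n}r^{-1/2}\le2\sqrt n$. Then $B$ is a convex combination of the variables $S\sqrt r\,d_r$, and hence
$$\mathbb Ee^{\theta B}\le2^{|T|}e^{\theta^2n/2}.$$

*Step 4: conclusion.* By the Cauchy–Schwarz inequality,
$$\mathbb Ee^{\eta(W+2L^2B)}\le e^{|T|+8L^4\eta^2n}.$$
Also $2\eta L^3\sqrt n\le L^2+L^4\eta^2n$. Combining these with (4) and (6),
$$\mathbb Ee^{\eta(Y-n\sigma_\lambda(\varphi))}\le e^{|T|+L^2+25L^4\eta^2n}.$$
For $\varepsilon>2L$ the event in (i) is empty. Otherwise $\eta=\varepsilon/(50L^4)$ is admissible in (4), and Markov's inequality gives the claim. ∎

### A.4 Proof of Theorem 1(ii)

($\Rightarrow$) Suppose $f\notin\mathcal C(\lambda)$. This set is compact and convex, so some finitely supported $\varphi$ with $|\varphi|\le1$ satisfies $\langle\varphi,f\rangle>\sigma_\lambda(\varphi)$. Along a rationalizing sequence, the type distributions converge to $\lambda$. Part (i) and (5) then contradict convergence to $f$.

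($\Leftarrow$) By closedness, it suffices to treat a finite mixture $f=\sum_j\pi_jg_{p_j}$ in which all weights and label probabilities are positive.

*Step 1: the markets.* For each label $v$ of $p_j$, create an ordered *queue* of $\pi_jp_j(v)n+O(1)$ objects of class $\gamma(v)$, rounding so that there are $n$ objects in all. The queues of $p_j$ form *tier* $j$, of size $n_j$.

Give each individual a type and, for every $j$, a label $v_j(i)$, so that the empirical distribution of $(\tau(i),v_j(i))$ converges to $p_j$. This is possible because the urns have the same type marginal.

Everyone ranks tier 1 first, then tier 2, and so on. Within tier $j$, individual $i$ ranks queue $v_j(i)$ first, in its order, and the remaining objects arbitrarily.

*Step 2: windows.* In random serial dictatorship, tier $j$ goes to a fixed interval of $n_j$ positions. Fix $\delta>0$. By the law of large numbers, with probability tending to one no queue is exhausted during the first $(1-\delta)n_j$ of them.

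A window within these positions is then conflict-free exactly when its labels $v_j(i)$ are distinct. In that case its marks are $(\tau(i),\gamma(v_j(i)))$. The attributes at any fixed number of distinct positions are asymptotically independent draws from $p_j$. So the number of windows with distinct labels and word $w$ has mean $(1-\delta)n_jg_{p_j}(w)+o(n)$ and variance $o(n^2)$.

Since $\delta$ is arbitrary, the number $X'$ of conflict-free windows with word $w$ satisfies $X'/n\to f(w)$ in probability.

*Step 3: segments.* Let $X=n\hat f(w)$. Lemma 1, applied to single sequences, gives $\mathbb EX=\mathbb EX'$. Applied to disjoint pairs, it gives $\mathbb EX^2=\mathbb EX'^2+O(n)$, because at most $|w|^2n$ ordered pairs overlap. As $0\le X'/n\le1$, Chebyshev's inequality yields $X/n\to f(w)$ in probability. ∎

## Appendix B. Proofs of Theorem 2 and Proposition 1

Here $o(n)$ is understood in probability.

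### B.1 Proof of Theorem 2

Necessity follows from the law of large numbers. Let $f$ be feasible.

*Step 1: a finite template.* Fix a small rational $\delta>0$. Choose a rational product distribution $\rho$ on $T\times K$ that strictly exceeds $(1-\delta)\lambda\otimes\kappa$ in every cell. Any instance with statistic close enough to $f$ has a distribution $\rho'$ of type and endowment class satisfying $(1-\delta)\rho'\le\rho$.

Replicate such an instance and add stayers in the proportions $\rho-(1-\delta)\rho'$. This changes each coordinate of its statistic by at most $\delta$, and makes type and endowment class exactly independent. By closedness, we may assume that $f$ is the statistic of a finite instance with this independence property.

Call the individuals of that instance *roles*, and let $J$ be their number. Let $\theta(t,a)$ be the share of stayers among roles with type $t$ and endowment class $a$.

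*Step 2: the markets.* Fix $R>J$. Give the market the type and class shares of the template, up to rounding. Split each class into $R$ queues whose sizes differ by at most one. Fix a *common order* of the objects in which every queue is an interval.

For each class $a$, individual $i$ has a favorite queue $v_a(i)$ of that class and a bit $z_a(i)$. Choose these attributes so that, in the limit and given type $t$, they are independent, $v_a$ is uniform, and $z_a=1$ has frequency $\theta(t,a)$.

Individual $i$ *likes* his favorite queues, and also every queue of any class with $z_a(i)=1$. He ranks liked objects above all others and uses the common order within each of these two groups.

*Step 3: copying the template.* Anyone who likes his endowment keeps it. The others are *active*. Among individuals with type $t$ and endowment class $a$, the active share tends to $(1-1/R)(1-\theta(t,a))$.

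Give each active individual a uniformly random non-staying role with his type and endowment class. Only $o(n)$ of them have no such role available. Each non-staying role receives $(1-1/R)n/J+o(n)$ individuals. If the role moves from class $a$ to class $b$, then among its individuals the pair
$$(\text{endowment queue},\ \text{favorite queue in class }b)$$
is asymptotically uniform over pairs of distinct queues of these classes.

Take a template cycle of length $\ell\ge2$. Consider all sequences of distinct queues $v_1,\dots,v_\ell$ in which $v_u$ has the final class of the $u$th role, and put $v_0=v_\ell$. For each sequence, form equally many trading cycles whose $u$th member has the $u$th role, an endowment in $v_{u-1}$, and favorite queue $v_u$.

By symmetry, each role uses all its pairs of queues equally often. We can therefore place all but $o(n)$ active individuals. The rest keep their endowments.

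This allocation is individually rational, and all but $o(n)$ individuals hold liked objects. Its statistic converges to a vector within $1/R$ of $f$ in every coordinate.

*Step 4: exact efficiency.* While the envy digraph has a cycle, trade along a shortest one. Such a cycle contains at most one object per queue. Indeed, if it contained two, the individual pointing to the worse one would also prefer the better one to his own, giving a shorter cycle. Each trade thus involves at most $R|K|$ individuals.

In each trade somebody moves down the common order. He gains only by moving from an unliked to a liked object, and nobody ever moves from a liked to an unliked one. So there are only $o(n)$ trades, and they change each coordinate of the statistic by $o(1)$.

The final allocation is individually rational and has no envy cycle, so it is PI. Letting $R\to\infty$ and using closedness completes the proof. ∎

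### B.2 Proof of Proposition 1

Discard types and classes of share zero, and fix $\delta\in(0,1/2)$. Number the objects so that the first $u$ include $\kappa(b)u+O(1)$ objects of each class $b$.

Choose $\lfloor\delta n\rfloor$ *special* individuals with limiting type shares $\lambda$. Each ranks first a different one of the last $\lfloor\delta n\rfloor$ objects, and receives it. All other individuals are *ordinary* and prefer lower numbers.

Process the first $n-\lfloor\delta n\rfloor$ objects in order, maintaining a pool:

- Objects with special owners enter the pool.
- Ordinary owners of the first $\lfloor\delta n\rfloor$ objects keep them.
- Each later ordinary owner, of type $t$ and class $a$, draws $b$ with probability $Q(t,a,b)/(\lambda(t)\kappa(a))$. He takes an object of class $b$ from the pool and then adds his own.

Since $\sum_{t,a}Q(t,a,b)=\kappa(b)$, the net supply of class $b$ to the pool after $u$ steps is $\delta\kappa(b)u+o(n)$, uniformly in $u$. Withdrawals begin only at step $\lfloor\delta n\rfloor+1$, so with probability tending to one all are possible. The ordinary owners of the last objects then take what remains in the pool. If the procedure fails, use the strict core instead.

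Special individuals cannot gain. Ordinary individuals share one ranking, so there is no envy cycle. In a coalition of ordinary individuals, the owner of the best endowment already holds something at least as good, so he cannot gain. The allocation is therefore efficient and in the weak core.

Its flow table is within $O(\delta)+o(1)$ of $Q$. Let $\delta\to0$ sufficiently slowly. ∎

## Appendix C. Proofs of Theorems 3 and 4

Given a numbering, an owner of class $j$ is *satisfied* if his assignment is at least as good as every class $k\ge j$.

**Lemma 3.** *$\beta$ is the minimum, over numberings, of the number of unsatisfied individuals.*

*Proof.* For a set of individuals, draw an arc from each member's endowment class to every class he strictly prefers to his assignment. A blocking coalition within the set yields a directed cycle, possibly a loop. Conversely, a simple cycle yields distinct individuals, each wanting the next one's endowment.

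So the set contains no blocking coalition exactly when the digraph is acyclic. This holds exactly when some numbering makes every arc point to a smaller number, that is, satisfies every member. ∎

For a distribution $\mu$ of rankings, let $G_\mu(l,k)$ be the probability that $k$ is best among $l,\dots,m$. Clearly $G_\mu\in\mathcal G$.

A *block ranking* partitions $1,\dots,m$ into intervals, ranks earlier intervals above later ones, and prefers higher numbers within each interval.

**Lemma 4.** *Every $G\in\mathcal G$ equals $G_\mu$ for a distribution $\mu$ of block rankings. If $G$ is rational, $\mu$ can be chosen rational.*

*Proof.* Put $G(0,\cdot)=0$. On the nodes $0,\dots,m$, give the arc from $e-1$ to $k\ge e$ the flow $G(e,k)-G(e-1,k)\ge0$. Node 0 sends one unit. A node $k$ with $0<k<m$ receives $G(k,k)$ and sends
$$\sum_{k'>k}\big(G(k+1,k')-G(k,k')\big)=G(k,k).$$
Decompose this unit flow into paths from $0$ to $m$, with rational weights if $G$ is rational. Reading each arc as the interval $[e,k]$ turns a path into a block ranking.

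The best class among $l,\dots,m$ is the end of the interval containing $l$. It equals $k$ with probability $\sum_{e\le l}(G(e,k)-G(e-1,k))=G(l,k)$. ∎

**Lemma 5.** *Suppose a cell with endowment class $j$ has distribution of rankings $\nu$ and assignment shares $F(j,\cdot)$. Its unsatisfied share is at least $u_j(G_\nu,F)$. If all its rankings are block rankings, some permutation of the assignments within the cell attains this bound.*

*Proof.* The number $u_j(G_\nu,F)$ is the maximum, over $l\le j$ and $U\subseteq\{j,\dots,m\}$, of
$$\sum_{k\in U}G_\nu(l,k)-\sum_{k\in U}F(j,k)-\sum_{k<l}F(j,k).\tag{7}$$
A satisfied member whose best class among $l,\dots,m$ lies in $U$ must receive that class or one numbered below $l$. This proves the lower bound.

For the second claim, match members to assignments that satisfy them. By the deficiency form of Hall's theorem, the smallest unmatched share is the maximum, over sets $S$ of classes, of
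$$\sum_{k\in S}F(j,k)-1+\nu(\text{no class in }S\text{ satisfies}).\tag{8}$$
Put $l=\min(S\cup\{j\})$ and $U=\{j,\dots,m\}\setminus S$.

A block ranking whose interval $[e,k]$ contains $j$ is satisfied exactly by $\{1,\dots,e-1\}\cup\{k\}$. No class in $S$ satisfies it exactly when $e\le l$ and $k\in U$. Equivalently, its best class among $l,\dots,m$ lies in $U$. Since $S$ is disjoint from $U\cup\{1,\dots,l-1\}$, expression (8) is at most (7). ∎

**Lemma 6.** *Fix a numbering and a type $t$. Some $G\in\mathcal G$ has $u_j(G,F_t)=0$ for all $j\in E_t$ if and only if (3) holds for $t$. In that case $G$ can be chosen rational.*

*Proof.* Drop the subscript $t$. The term $l=j$ in $u_j$ equals $\sum_{k\ge j}(F(j,k)-G(j,k))^+$.

Suppose all the $u_j$ vanish. Then $G(e,k)\ge F(e,k)$ for $e\in E$ and $k\ge e$. Monotonicity gives $G(l,k)\ge M(l,k)$ for $k\ge l$, and the terms $l<j$ yield (3).

Conversely, assume (3). We first show by induction that $\sum_{k\ge j}M(j,k)\le1$. This is clear for $j=1$. If $j>1$ and $j\notin E$, then $M(j,\cdot)=M(j-1,\cdot)$. If $j>1$ and $j\in E$, then (3) with $l=j-1$ gives
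$$\sum_{k\ge j}M(j,k)=\sum_{k\ge j}F(j,k)+\sum_{k\ge j}\big(M(j-1,k)-F(j,k)\big)^+\le1 .$$

Set $G(l,k)=M(l,k)$ for $k>l$, and $G(l,l)=1-\sum_{k>l}M(l,k)\ge M(l,l)$. Then $G\in\mathcal G$ is rational. In $u_j$, the terms $l<j$ are nonpositive by (3), and the term $l=j$ is zero. ∎

Lemma 6 proves Theorem 4(iii).

**Proof of Theorem 3.** Suppose a balanced profile, with distributions $\mu_t$, rationalizes a replica. Lemma 3 gives a numbering that satisfies everyone. Lemma 5 gives $u_j(G_{\mu_t},F_t)=0$ in every cell, and Lemma 6 gives Condition 1.

Conversely, Lemmas 6 and 4 provide rational distributions $\mu_t$ of block rankings with $u_j(G_{\mu_t},F_t)=0$. Take a replica in which every cell can have exactly the distribution of its type. By Lemma 5, these rankings can be matched to the members of each cell so that all are satisfied. Lemma 3 gives $\beta=0$. ∎

**Proof of Theorem 4(i).** Let $\mu_t$ be the empirical distribution of rankings in type $t$. Each cell is a uniform sample from its type.

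There are at most $3^m$ attributes of the form "the best class in $S$ lies in $U$", with $U\subseteq S\subseteq K$. By Hoeffding's inequality and a union bound, with probability at least $1-\alpha$ each attribute's frequency in each cell is within $\sqrt{\Lambda/(2n_{tj})}$ of its frequency under $\mu_t$.

On this event, (7) and Lemma 5 show that every allocation and numbering leaves at least
$$\sum_t\sum_{j\in E_t}\Big(n_{tj}\,u_j(G_{\mu_t},F_t)-\sqrt{n_{tj}\Lambda/2}\Big)\ge\underline\beta(N)-c_\alpha$$
individuals unsatisfied. The last step uses the Cauchy–Schwarz inequality. Apply Lemma 3. ∎

**Proof of Theorem 4(ii).** Take a numbering and arrays attaining $\underline\beta(N)$. Represent the arrays by distributions $\mu_t$ of block rankings, using Lemma 4. Before the lottery, draw each individual's ranking independently from the distribution of his type.

Given the endowment, each cell is an independent sample from $\mu_t$. So the frequency bounds above hold with probability at least $1-\alpha$. On that event, distribute the classes within each cell in the numbers prescribed by $N$, matched as in Lemma 5. This is an allocation with table $N$, and it leaves at most $\underline\beta(N)+c_\alpha$ individuals unsatisfied. Lemma 3 bounds $\beta$ by the same number.

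Averaging over the drawn profiles, some fixed profile has this property with probability at least $1-\alpha$ over the lottery alone. ∎
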